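\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{microtype,cite,amsmath,amssymb,amsthm,url,hyperref}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multicuts in Planar and Bounded-Genus Graphs\\
  by a Single Shortest Path Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be an edge-weighted graph with $n$ edges, embedded on a surface
  of Euler genus~$g$, and let some pairs be chosen among $t$ terminal
  vertices.  Colin de Verdi\`ere proved that a minimum-weight set of edges
  separating all these pairs can be found in
  $(g+t)^{O(g+t)}n^{O(\sqrt{g^2+gt+t})}$ time.  We give a short proof of
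  this theorem, for orientable and non-orientable surfaces alike.

  We encode a multicut by labeling the edges with vectors of
  $\lceil\log_2t\rceil$ bits.  Feasibility is then read from a list of sums
  of labels, and the algorithm is one run of Dijkstra's algorithm on the
  possible values of this list.  The proof needs no cut graph, crossing
  bound, enumeration of topologies, or homotopy.  It relies on linear
  algebra, Euler's formula, and the separator theorem.
\end{abstract}

\section{Introduction}\label{S:intro}

Separating two vertices of a graph at minimum cost is a classical
polynomial-time problem, whereas separating three vertices from one another
is already NP-hard~\cite{djpsy}.  On a fixed surface, however, any fixed
number of vertices can be handled in polynomial time, whichever pairs of
them have to be separated.  The purpose of this article is to give an
elementary explanation of this fact, with the best known running time.

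The input consists of an undirected graph $G=(V,E)$ with positive edge
weights, a set $T\subseteq V$ of \emphdef{terminals}, and a set~$R$ of
\emphdef{terminal pairs}, each made of two distinct terminals.  A
\emphdef{multicut} is a set of edges that meets every path from $u$ to~$v$,
for every $\{u,v\}\in R$.  The \emphdef{minimum multicut problem} is to find
one of least total weight.  We give a new proof of the following result.

\begin{theorem}[Colin de Verdi\`ere~\cite{cdv}]\label{T:main}
  Let $G$ have $n$ edges and $t$ terminals, and be given with a cellular
  embedding on an orientable or non-orientable surface of Euler genus~$g$.
  A minimum multicut can be computed in
  $(g+t)^{O(g+t)}\,n^{O(\sqrt{g^2+gt+t})}$ time.
\end{theorem}

The exponent is printed as $O(\sqrt{g^2+gt})$ in~\cite{cdv}.  For $g\ge1$
the two expressions agree up to a constant factor.  For $g=0$ the intended
exponent is $O(\sqrt t)$; the form above is the corrected one given
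in~\cite[Section~1.2]{ccmm}.

\subsection*{Comparison with Earlier Work}

The case where $R$ contains all pairs of terminals is the \textbf{multiway
cut} problem.  For planar graphs, Dahlhaus et al.~\cite{djpsy} solved it in
$n^{O(t)}$ time, and Klein and Marx~\cite{km} in $2^{O(t)}n^{O(\sqrt t)}$
time.  Under the Exponential Time Hypothesis, the exponent in
Theorem~\ref{T:main} is optimal in the plane~\cite{marx}, and optimal up to
a logarithmic factor on surfaces~\cite{ccmm}.

\smallskip

The \textbf{original proof}~\cite{cdv} regards a multicut as a graph drawn
on the surface.  It cuts the surface into a disk along shortest paths, and
shows that some optimal drawing crosses each of them $O(g+t)$ times; this
is an exchange argument with five two-sided and five one-sided cases.  The
possible topologies of the drawing are then enumerated.  For each one, a
shortest drawing is assembled from shortest homotopic paths by dynamic
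programming on a path decomposition.  Finally, a homology argument shows
that the result is a multicut even if the drawing crosses itself.

\smallskip

The \textbf{later work} that we know of keeps this approach.  Focke,
H\"orsch, Li, and Marx~\cite{fhlm} prove a more general statement, phrased
in terms of treewidth, from which they recover the exponent of
Theorem~\ref{T:main}; their proof reuses results of~\cite{cdv} and also
relies on bounding crossings.  The same is true of the approximation scheme
of Cohen-Addad, Colin de Verdi\`ere, and de Mesmay~\cite{ccm}.  Pandey and
van Leeuwen~\cite{pvl} likewise use short crossing sequences, for planar
multiway cut with terminals on few faces.

\subsection*{Overview and Discussion of the Proof}

Give distinct names of $\lceil\log_2t\rceil$ bits to the components left by
a minimum multicut, and label each edge with the sum of the names at its
ends.  Such labelings can be recognized from their \emph{signature}, which
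consists of one sum of labels per face, required to be zero, and $g+t$
further sums (Section~\ref{S:algebra}).  An optimal labeling can be written
down one edge at a time so that, at every moment, only
$O(\sqrt{g^2+gt+t})$ faces have a nonzero sum (Section~\ref{S:struct}).  We
can therefore find one as a shortest path through the signatures with few
nonzero face sums (Section~\ref{S:final}).

Two ideas are retained from Klein and Marx~\cite{km} and Colin de
Verdi\`ere~\cite{cdv}: the dual of an optimal solution has few vertices of
degree at least three, and separators should be applied to that dual
rather than to the input.  We prove the versions that we need.

Signatures come from the minimum cut algorithm of Erickson and
Nayyeri~\cite{en,cefn}, who also avoid a crossing bound, by computing
shortest paths in a graph that records $\ZZ_2$-homology classes.  Related
parity labels appear in~\cite{gk,bdfgk}.  Passing from vertex colors to
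group-valued flows in the dual is classical~\cite{tutte}, and minimizing the
support of such a flow in its homology class is known as homology
localization; see~\cite{gt} for general coefficient groups.  Our final search
resembles the token game of Feldman and Ruhl~\cite{fr} for directed Steiner
networks, as well as the decoding of linear codes through partial
syndromes~\cite{wolf}.

What we add is the observation that homology suffices for multicuts, a
possibility that was doubted in~\cite{cdv}, and that it gives the full time
bound.  Storing a $\ZZ_2$-homology class for each of the components would
take up to about $t(g+t)$ bits, which is too many.  We store a single class
for the whole partial solution, with coefficients in a group of order less
than~$2t$.  This takes $O((g+t)\log t)$ bits, and the algorithm never needs
to know the shape of the solution.

\section{Preliminaries}\label{S:prelim}

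We use standard facts on embedded graphs~\cite{mt}.  Loops and multiple
edges are allowed, and a loop contributes two to the degree of its vertex.
Let $S$ be the compact, connected surface without boundary on which $G$ is
embedded, and let $F$ be the set of faces.  The embedding is
\emphdef{cellular}, meaning that all faces are open disks.  Hence $G$ is
connected, and \emphdef{Euler's formula} $|V|-n+|F|=2-g$ holds.  The
\emphdef{dual graph}~$G^*$ has vertex set~$F$ and, for each $e\in E$, an
edge~$e^*$ joining the faces on the two sides of~$e$.  It is connected and
embedded on~$S$ as well.  In particular, $|V|$, $|F|$, $t$, and~$g$ are all
at most $n+1$.  We assume $n,t\ge2$, the other cases being trivial.  As
usual, adding or comparing weights takes unit time.

We identify sets of edges with vectors of~$\ZZ_2^E$, so that their sum is
their symmetric difference.  A set of edges is \emphdef{even} if every
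vertex has even degree in it.  Recall that the incidence matrix of a
connected graph with $p$ vertices, in which loops give zero columns, has
rank $p-1$ over~$\ZZ_2$.  Thus the even sets of~$G$ form a vector space of
dimension $n-|V|+1$.

We also need the separator theorem for surfaces, which goes back
to~\cite{lt,ght}.  The following form has an explicit constant and covers
non-orientable surfaces.

\begin{theorem}[{see \cite[Lemmas 1 and~10, Theorem~12]{dmw}}]\label{T:sep}
  Every simple graph with $p$ vertices that embeds on a surface of Euler
  genus~$g$ has a set of at most $2\sqrt{(2g+3)p}$ vertices whose removal
  leaves components with at most $p/2$ vertices each.
\end{theorem}

It is used in the analysis only; the algorithm computes no separator.

\section{The Algebraic Setting}\label{S:algebra}

We first restate the problem in terms of sums of edge labels.  The sums are
taken over three families of edge sets.
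\begin{itemize}
\item For a face~$f$, let $\partial f$ be the set of edges that occur exactly
  once on its boundary walk.  This set is even, being a closed walk reduced
  modulo two.  The vectors $\partial f$ are the rows of the incidence matrix
  of~$G^*$, so they span a space of dimension $|F|-1$.
\item By Euler's formula, $(n-|V|+1)-(|F|-1)=g$.  So Gaussian elimination
  yields $g$ even sets $Z_1,\dots,Z_g$ that, together with the
  sets~$\partial f$, span all even sets.
\item Fix a vertex~$r$.  For each terminal~$u$, let $P_u$ be the edge set of
  an arbitrary path from $r$ to~$u$ in~$G$.
\end{itemize}

Let $\Gamma=\ZZ_2^{\lceil\log_2t\rceil}$, so that $t\le|\Gamma|<2t$.  A
\emphdef{labeling} is a map $x\colon E\to\Gamma$.  Its \emphdef{support} is
the set of edges with a nonzero label, and its \emphdef{weight} is the total
weight of its support.  For $A\subseteq E$, put $x(A)=\sum_{e\in A}x(e)$.
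This expression is additive in~$x$, and also in~$A$ because
$\gamma+\gamma=0$ for all $\gamma\in\Gamma$.

A \emphdef{signature} is an element of the group
$\Gamma^F\times\Gamma^g\times\Gamma^T$; we speak of its \emph{face},
\emph{cycle}, and \emph{terminal} coordinates.  The signature of a
labeling~$x$ is
\[
  \sigma(x)=\Big(\big(x(\partial f)\big)_{f\in F},\
  \big(x(Z_i)\big)_{1\le i\le g},\ \big(x(P_u)\big)_{u\in T}\Big).
\]
Note that $\sigma(x+y)=\sigma(x)+\sigma(y)$.  A signature is
\emphdef{valid} if its face and cycle coordinates are all zero and, for
each $\{u,v\}\in R$, its terminal coordinates at $u$ and~$v$ differ.  A
labeling is \emphdef{valid} if its signature is.

\begin{proposition}\label{P:label}
  The support of a valid labeling is a multicut, and every multicut
  contains the support of a valid labeling.  Consequently, the support of a
  lightest valid labeling is a minimum multicut.
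\end{proposition}
\begin{proof}
  Let $x$ be valid.  It sums to zero on each $\partial f$ and each~$Z_i$,
  hence on every even set.  Let $Q$ be the edge set of a path from $u$
  to~$v$, where $\{u,v\}\in R$.  Since $Q+P_u+P_v$ is even, we have
  $x(Q)=x(P_u)+x(P_v)\ne0$.  So $Q$ meets the support of~$x$.

  Conversely, let $M$ be a multicut.  At most $t\le|\Gamma|$ components of
  $(V,E\setminus M)$ contain a terminal.  Assign distinct elements
  of~$\Gamma$ to these components, and zero to all others.  Let
  $\varphi(v)$ be the element assigned to the component of~$v$, and give
  each edge with ends $u$ and~$v$ the label $\varphi(u)+\varphi(v)$.  The
  support of this labeling~$x$ lies in~$M$.  If $A$ is even, each
  $\varphi(v)$ is counted an even number of times in~$x(A)$, so $x(A)=0$.
  Finally, $x(P_u)=\varphi(r)+\varphi(u)$ for each terminal~$u$, and
  $\varphi(u)\ne\varphi(v)$ for each $\{u,v\}\in R$.  So $x$ is valid.
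\end{proof}

\section{Structural Properties of a Lightest Valid Labeling}\label{S:struct}

Throughout this section, $x$ is a lightest valid labeling; there is one
because $E$ is a multicut.  Let $M$ be its support, and let $C$ be the
subgraph of~$G^*$ formed by the edges $e^*$, $e\in M$, and their endpoints.
Observe that $\partial f\cap M$ corresponds to the non-loop edges of~$C$
incident to~$f$; in particular, it is empty if $f\notin V(C)$.

\subsection{Branching Bound}

A \emphdef{branch vertex} of a graph is a vertex of degree at least three.

\begin{lemma}\label{L:branch}
  $C$ has at most $2(g+t)$ branch vertices.
\end{lemma}
\begin{proof}
  We claim that $|M|\le|V(C)|+g+t$.  Consider the subsets $A\subseteq M$
  that have an even number of edges in common with each of the sets
  $\partial f$, $Z_i$, and~$P_u$.  They are the solutions of a homogeneous
  linear system over~$\ZZ_2$ with $|M|$ unknowns and at most $|V(C)|+g+t$
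  nontrivial equations.  If the claim fails, there is a nonempty
  solution~$A$.  Pick $e\in A$, and add $x(e)$ to the label of every edge
  of~$A$.  The signature is unchanged, and the new support lies in
  $M\setminus\{e\}$.  This contradicts the choice of~$x$ and proves the
  claim.

  Every vertex~$f$ of~$C$ has degree at least two: if it had degree one,
  $x(\partial f)$ would be a single nonzero label.  Hence the number of
  branch vertices is at most
  \[
    \sum_{f\in V(C)}(\deg_Cf-2)=2|M|-2|V(C)|\le2(g+t).\qedhere
  \]
\end{proof}

\subsection{Ordering the Edges}

Suppose that the edges of a graph are listed in some order.  A vertex is
\emphdef{open} at time~$i$ if it is incident both to one of the first $i$
edges and to one of the remaining edges.  The \emphdef{width} of the
ordering is the largest number of vertices that are open at the same time.

\begin{lemma}\label{L:order}
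  A graph~$H$ that embeds on~$S$ and has $p$ branch vertices has an edge
  ordering of width at most $2+7\sqrt{(2g+3)p}$.
\end{lemma}
\begin{proof}
  Put $a=2g+3$; we use induction on~$p$.  If $p=0$, the components of~$H$
  are paths and cycles.  Walking along them, one after the other, gives
  width at most two.

  For $p>0$, let $H'$ be the simple graph on the branch vertices of~$H$ in
  which two vertices are adjacent if $H$ has a path between them whose
  inner vertices all have degree two.  Distinct such paths are internally
  disjoint, so $H'$ embeds on~$S$.  Let $X$ be the set given by
  Theorem~\ref{T:sep} for~$H'$.

  In~$H$, split each $v\in X$ into $\deg v$ vertices of degree one, by
  shortening the edges slightly near~$v$.  The resulting graph has the same
  edges as~$H$ and still embeds on~$S$.  A path between two of its branch
  vertices avoids the new vertices, and so yields a path in $H'-X$.  Thus
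  each of its components has at most $p/2$ branch vertices.

  Order the edges of each component by induction, and concatenate these
  orderings.  A vertex outside~$X$ has all its edges in one component.
  Therefore, at any time, an open vertex of~$H$ either belongs to~$X$ or is
  open in the component currently being listed.  Since $2+7/\sqrt2<7$, the
  width is at most
  \[
    2\sqrt{ap}+2+7\sqrt{ap/2}\le2+7\sqrt{ap}.\qedhere
  \]
\end{proof}

\begin{definition}\label{D:sparse}
  Let $k=\big\lfloor2+10\sqrt{(2g+3)(g+t)}\big\rfloor$.  A signature is
  \emphdef{sparse} if at most $k$ of its face coordinates are nonzero.
\end{definition}

The two lemmas combine into the only structural fact that the algorithm
needs.

\begin{proposition}\label{P:struct}
  There is an ordering $e_1,\dots,e_m$ of~$M$ such that $\sigma(x_i)$ is
  sparse for all $i=0,\dots,m$, where $x_i$ is the labeling that agrees
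  with~$x$ on $e_1,\dots,e_i$ and is zero elsewhere.
\end{proposition}
\begin{proof}
  By Lemmas \ref{L:branch} and~\ref{L:order}, and because $7\sqrt2<10$, the
  graph~$C$ has an edge ordering $e_1^*,\dots,e_m^*$ of width at most~$k$.
  Let $f$ be a face of~$G$ that is not an open vertex of~$C$ at time~$i$.
  Then $\{e_1,\dots,e_i\}$ contains either none or all of
  $\partial f\cap M$.  In the first case $x_i(\partial f)=0$, and in the
  second case $x_i(\partial f)=x(\partial f)=0$.
\end{proof}

\section{Searching the Sparse Signatures}\label{S:final}

For $e\in E$ and $\gamma\in\Gamma$, let $\gamma_e$ denote the labeling with
value~$\gamma$ on~$e$ and zero elsewhere.  Let $D$ be the following directed
graph.  Its nodes are the sparse signatures; they include zero and all valid
signatures.  For each node~$s$, each $e\in E$, and each $\gamma\in\Gamma$
such that $s+\sigma(\gamma_e)$ is sparse, there is an arc
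\[
  s\longrightarrow s+\sigma(\gamma_e),
\]
which \emph{carries} the labeling~$\gamma_e$ and whose length is the weight
of~$e$.

\begin{proposition}\label{P:walk}
  $D$ contains a walk from zero to a valid signature.  If $W$ is shortest
  among all such walks, the sum of the labelings carried by the arcs
  of~$W$ is a lightest valid labeling.
\end{proposition}
\begin{proof}
  Let $x$ be a lightest valid labeling.  With the notation of
  Proposition~\ref{P:struct}, the signatures
  $0=\sigma(x_0),\sigma(x_1),\dots,\sigma(x_m)=\sigma(x)$ are nodes of~$D$.
  They are joined by arcs carrying the labelings $x_i-x_{i-1}$, and the
  length of this walk is the weight of~$x$.

  Now let $y$ be the sum of the labelings carried by~$W$.  By additivity,
  $\sigma(y)$ is the last node of~$W$, so $y$ is valid.  Each edge in the
  support of~$y$ contributes its weight at least once to the length of~$W$.
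  Hence the weight of~$y$ is at most the length of~$W$, which is at most
  the weight of~$x$.
\end{proof}

It remains to count the nodes of~$D$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Compute the sets $\partial f$, $Z_i$, and~$P_u$, in time polynomial
  in~$n$.  Build~$D$, and run Dijkstra's algorithm from zero to find a
  shortest path to the set of valid signatures.  Add up the labelings
  carried by this path, and return the support of the sum.  By Propositions
  \ref{P:walk} and~\ref{P:label}, it is a minimum multicut.

  A sparse signature is described by at most $k$ pairs in $F\times\Gamma$,
  together with its $g+t$ other coordinates.  As $|F|\le n+1$ and
  $|\Gamma|<2t\le2(n+1)$, the number of such descriptions is at most
  \[
    N=\big(|F|\,|\Gamma|+1\big)^k\,|\Gamma|^{g+t}\le n^{O(k)}\,(2t)^{g+t}.
  \]
  Each node has $O(n)$ coordinates and at most $n|\Gamma|=O(n^2)$ outgoing
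  arcs.  So $D$ can be built, by listing the descriptions, and then
  searched, in time polynomial in $N$ and~$n$.  Finally,
  $(2g+3)(g+t)\le5(g^2+gt+t)$, so $k=O(\sqrt{g^2+gt+t})$.  The total running
  time is thus $(g+t)^{O(g+t)}\,n^{O(\sqrt{g^2+gt+t})}$.
\end{proof}

\end{document}
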